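\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\ooP}{\overline{\overline{\Pi}}}
\newcommand{\uf}{\underline{f}}

\title{\Large\bf Descents of scale functions and a sharp threshold\\ in de Finetti's control problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrier strategies are known to solve de Finetti's dividend problem when the L\'evy measure has a log-convex tail. This excludes lognormal and inverse Gaussian claims, and gamma and Weibull claims of shape larger than one. We determine when a barrier is optimal for all these laws, and many others, provided the discount rate $q$ is small or, equivalently, the portfolio is large. Let the risk process be spectrally negative, with mean $m$ and variance $s^2$. The L\'evy measure may be arbitrary on bounded sets, and we ask only that its density be eventually log-convex or exponentially decreasing. There is an explicit constant $S_c$ such that, as $q\to0$, a barrier strategy is exactly optimal when $m/(s\sqrt q)$ stays above $S_c$, and no barrier strategy is optimal when this ratio stays between $0$ and $S_c$. One always has $S_c\le0.942\ldots$, and this bound is attained. For log-concave claim densities we also solve the problem below the threshold, where the optimal strategy has two bands.
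\end{abstract}

\section{Introduction}

The simplest way for an insurer to pay dividends is to distribute everything above a fixed level. Such barrier strategies are used throughout the actuarial literature, although they are not always optimal. The theory of scale functions has produced sufficient conditions for their optimality \cite{APP07,Loe,KRS,LR}. Those which involve only the claim distribution all force it to have a decreasing failure rate. For other claim laws the form of the optimal strategy has mostly been found numerically, one set of parameters at a time.

In this paper we show that for large portfolios the question has a simple answer, valid for all the usual claim distributions. We first recall the problem and what is known about it.

Throughout, $Z$ is a non-zero spectrally negative L\'evy process with mean zero and Laplace exponent
$$
\psi_Z(\theta)=\tfrac12\sigma^2\theta^2+\int_{(0,\infty)}(e^{-\theta y}-1+\theta y)\,\Pi(dy),\qquad\theta\ge0 .
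$$
Its variance is $s^2=\sigma^2+\int y^2\,\Pi(dy)\in(0,\infty]$. We write $\oP(x)=\Pi(x,\infty)$ and $\ooP(x)=\int_x^\infty\oP(y)dy$. The risk process is
$$
X_t=X_0+Z_t+mt,\qquad m\ge0 .
$$
Every spectrally negative L\'evy process satisfying the net profit condition has this form with $m>0$. Put $\psi(\theta)=\psi_Z(\theta)+m\theta$, and let $\Phi(q)$ be the largest root of $\psi=q$. For $q\ge0$ the scale function $W^{(q)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and satisfies
$$
\int_0^\infty e^{-\theta x}W^{(q)}(x)\,dx=\frac1{\psi(\theta)-q},\qquad\theta>\Phi(q).
$$
We abbreviate $W=W^{(q)}$, and write $W_Z$ for the function corresponding to $m=q=0$. Derivatives of scale functions are right derivatives.

A dividend strategy $\xi$ is an adapted, left-continuous, non-decreasing process $L^\xi$ with $L^\xi_0=0$, whose lump sums never exceed the reserve $U^\xi=X-L^\xi$. Let $\tau^\xi$ be the first time that $U^\xi<0$. For a discount rate $q>0$, de Finetti's problem \cite{DeF} is to find
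\begin{equation}\label{problem}
v^*(x)=\sup_\xi\E_x\int_{[0,\tau^\xi]}e^{-qt}\,dL^\xi_t .
\end{equation}
We call a strategy \emph{optimal} if it attains the supremum for every $x\ge0$. The barrier strategy at $a$ reflects the reserve at $a$. Its value is (see \cite{APP07,Kyp})
\begin{equation}\label{va}
v_a(x)=\begin{cases}W(x)/W'(a),&x\le a,\\ x-a+W(a)/W'(a),&x\ge a,\end{cases}
\end{equation}
where for $a=0$ the ratio $W(a)/W'(a)$ is read as a limit. The natural candidate is the barrier at $a^*$, the last point at which $W'$ attains its infimum.

Gerber \cite{G69} proved that in the Cram\'er--Lundberg model a band strategy is optimal, and that it reduces to a barrier for exponential claims. Azcue and Muler \cite{AM} gave an example with gamma claims in which two bands are needed. Avram, Palmowski and Pistorius \cite{APP07} reduced the optimality of the barrier at $a^*$ to a variational inequality. Loeffen \cite{Loe} verified this inequality for completely monotone L\'evy densities, and Kyprianou, Rivero and Song \cite{KRS} did so for log-convex densities. The best result of this kind is due to Loeffen and Renaud \cite{LR}.

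\begin{thm}[\cite{LR}]\label{LRthm}
If $\oP$ is log-convex on $(0,\infty)$, then the barrier strategy at $a^*$ is optimal for every $q>0$.
\end{thm}

Outside this class there are recursions for the band levels \cite{Sch,APP15} and numerical methods \cite{AG}. As is stressed in \cite{AG}, however, the mechanism that produces the bands is not fully understood. For large portfolios, B\"auerle \cite{Ba} proved that $v^*$ converges to the value of the Brownian problem, and Cohen and Young \cite{CY} proved that the Brownian barrier is approximately optimal, with an error bound. These results do not say what the optimal strategy is. In the other direction, Miao \cite{Mi} has recently shown, in renewal models, that for non-exponential claims with increasing hazard rate there are parameters, with premium close to the net premium, for which no barrier is optimal.

Our main result, Theorem \ref{main}, locates the boundary between the two behaviours as $q\to0$. It compares two numbers,
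$$
S=\frac{m}{s\sqrt q}\qquad\text{and}\qquad\beta=\frac{s^2}2\inf_{x>0}W_Z'(x).
$$
With an explicit decreasing function $\kappa$, a barrier is optimal when $\kappa(S)<\beta$, and none is when $\kappa(S)>\beta$. We also show that $\beta\ge1/2$ for every $Z$. Thus the single condition $m\ge s\sqrt q$ makes the barrier exactly optimal in large portfolios, whichever of the usual claim distributions is used.

The paper is organized as follows. Section \ref{scale} contains the results on scale functions. There we replace the global convexity sought in \cite{Loe,KRS,LR} by a local property, namely that $W'$ decreases, below all its earlier values, along one interval of fixed length. In Section \ref{deF} we state the results on de Finetti's problem and discuss examples. They are proved in Sections \ref{proofmain} and \ref{prooftwo}. Two technical proofs are left to the Appendix.

\section{Descents of Scale Functions}\label{scale}

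We use the following standard facts; see \cite[Chapter 8]{Kyp} and \cite{KKR}.

\begin{itemize}
\item[(W1)] $W$ is strictly increasing and log-concave on $(0,\infty)$, and $W'\ge\Phi(q)W$. If $X$ has unbounded variation, then $W(0)=0$ and $W'$ is continuous on $(0,\infty)$. If $X$ has bounded variation and drift $c$, then $W(0)=1/c$ and $cW'=(q+\oP)*dW$. In that case $W'$ is continuous except at the atoms $z$ of $\Pi$, where it jumps down by $\Pi(\{z\})/c^2$.
\item[(W2)] $W^{(q)}=\sum_{k\ge0}q^k(W^{(0)})^{*(k+1)}$. Also $W^{(0)}(\infty)=1/m$.
\item[(W3)] The process $e^{-qt}W(X_t)$, stopped on leaving a compact subinterval of $(0,\infty)$, is a martingale. If $\tau$ is the exit time from $[0,a]$ and $0<x<a$, then
$$
\E_x[e^{-q\tau};X_\tau=a]=\frac{W(x)}{W(a)},\qquad
\E_x\int_0^\tau e^{-qt}dt=\frac{W(x)}{W(a)}\int_0^aW-\int_0^xW .
$$
\item[(W4)] Let $q=0$ and $X_0=0$. Let $\overline X$ be the running supremum and $T$ the first time that $\overline X-X>x$. Then $\E\overline X_T=W(x)/W'(x)$ and $\E T=W(x)^2/W'(x)-\int_0^xW$ (see also \cite{Pi}).
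\end{itemize}

The generator of $X$ acts on distributions whose support is bounded below by
$$
\Gamma g=mg'+\Sigma*g'',\qquad\Sigma(dy)=\tfrac12\sigma^2\delta_0(dy)+\ooP(y)\mathbf 1_{\{y>0\}}dy .
$$
Taking Laplace transforms gives $(\Gamma-q)W=\delta_0$.

Our first result is a lower bound valid for every L\'evy measure. For $m>0$ it is a differential form of the inequality of Dubins and Savage \cite{DS} for the ruin probability $1-mW^{(0)}$.

\begin{thm}\label{var}
If $s^2<\infty$, then
$$
s^2\,W^{(0)\prime}(x)\ge\big(1-mW^{(0)}(x)\big)^2,\qquad x>0 .
$$
Consequently $\frac12\le\beta\le1$.
\end{thm}

\begin{proof}
Take $q=0$, $Y=\overline X-X$ and $T$ as in (W4), and put $n=W'(x)/W(x)$. Then $\E T\le W(x)/n$, so Wald's identity gives
$$
\E Y_T=1/n-m\E T\ge(1-mW(x))/n\ge0 .
$$
The process $\overline X$ is continuous and grows only when $Y=0$. Hence
$$
Y_t^2=-2\int_0^tY_{u-}dZ_u-2m\int_0^tY_u\,du+[Z]_t .
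$$
The integrands are bounded up to time $T$, so $\E Y_T^2\le s^2\E T\le s^2W(x)/n$. The inequality now follows from $(\E Y_T)^2\le\E Y_T^2$. With $m=0$ it gives $\beta\ge1/2$. Finally, $\beta\le1$ because $W_Z(x)/x\to2/s^2$ as $x\to\infty$, by Karamata's Tauberian theorem.
\end{proof}

The next lemma collects the limits that we need. Its proof is in the Appendix.

\begin{lemma}\label{limits}
Let $q_n\to0$ and $m_n\to m\in[0,\infty)$, with $q_n,m_n>0$. Let $W_n$ be the scale function for $(m_n,q_n)$, and $W_\infty$ the one for $(m,0)$.
\begin{itemize}
\item[(a)] $W_n\to W_\infty$ on $(0,\infty)$. If $x_n\to x>0$, then all limit points of $W_n'(x_n)$ lie in $[W_\infty'(x),W_\infty'(x-)]$. For every bounded sequence $x_n>0$ we have $\liminf W_n'(x_n)>0$. This lower limit is at least $2\beta/s^2$ if $m=0$ and $s^2<\infty$.
\item[(b)] Suppose that $s^2<\infty$, $r_n\to\infty$, $m_nr_n\to\hat m<\infty$ and $q_nr_n^2\to\hat q<\infty$. Let $B$ have Laplace transform $(\frac12s^2\theta^2+\hat m\theta-\hat q)^{-1}$. If $x_n\to x>0$, then $W_n(r_nx_n)/r_n\to B(x)$ and $W_n'(r_nx_n)\to B'(x)$.
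\item[(c)] Suppose that $m>0$, or that $s^2<\infty$ and $q_n/m_n^2\to0$. Then $(m_n^2/q_n)\,W_n'(xm_n/q_n)\to e^x$ for every $x>0$.
\end{itemize}
\end{lemma}

The remaining results of this section use a condition on the large jumps only.

\medskip\noindent
\textbf{Condition (T).} For some $\ell>0$ the measure $\Pi$ has a density $\pi$ on $(\ell,\infty)$, and one of the following holds on that interval:
\begin{itemize}
\item[(T1)] $e^{\eta y}\pi(y)$ is non-increasing for some $\eta>0$ (we allow $\pi=0$);
\item[(T2)] $\pi$ is positive and log-convex.
\end{itemize}

Under (T2) the function $h=-\pi'/\pi$ is positive and non-increasing. After enlarging $\ell$ we may assume that $\pi$ is bounded on $(\ell,\infty)$ and, under (T2), that $h\le h_0<\infty$ there. We put $\ell_1=2\ell+1$.

It is convenient to treat $W$ together with some combinations of its translates. Let $\mathcal H$ be the class of non-decreasing functions $H=W*\gamma$, where $\gamma$ is a finite signed measure with compact support in $(-\infty,0]$, such that $H'(x)\to\infty$ as $x\to\infty$. For $q>0$ we have $W\in\mathcal H$. Given $H\in\mathcal H$, write
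$$
f=H',\qquad\uf(x)=\inf_{(0,x]}f,\qquad V(x)=\frac{H(x)-H(0-)}{f(x)}-x .
$$
Then $(\Gamma-q)H=0$ on $(0,\infty)$. Under (T), $f$ is continuous on $(\ell,\infty)$, by (W1). Let
$$
E=\{x>\ell:f(x)=\uf(x)\}
$$
be the set of record lows of $f$. Since
\begin{equation}\label{Vint}
V(x)=\frac{H(0)-H(0-)}{f(x)}+\int_0^x\Big(\frac{f(z)}{f(x)}-1\Big)dz,
\end{equation}
the function $V$ is non-decreasing on $E$. A \emph{descent} of $H$ is a compact interval $[y,b]$, with $y\in E$, such that $f$ is non-increasing on $[y,b]$ and on no longer interval $[y,b']$.

The next theorem says that $\uf$ cannot fall appreciably without a long descent.

\begin{thm}\label{exist}
Assume (T) and let $H\in\mathcal H$. Put $K=\ell_1+1$ and $C=W(K)^2/W'(K)$. Suppose that $K+\ell+1<x_0<x_1$, that $C(q+\oP(x_0-K-1))\le\frac12$, and that
\begin{equation}\label{drop}
\uf(x_1)<\uf(x_0)\exp\Big\{-2C\Big(q(x_1-x_0+1)+\ooP(x_0-K-1)\Big)\Big\}.
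\end{equation}
Then $H$ has a descent $[y,b]$ with $y\ge x_0$ and $b-y\ge\ell_1$.
\end{thm}

\begin{proof}
Call $p\in E$ a \emph{turning point} if $f>f(p)$ on some interval to the immediate right of $p$. We first show that every turning point $p>K$ satisfies
\begin{equation}\label{turn}
f(p)\ge(1-C\rho)\,\uf(p-K),\qquad\text{where }\rho=q+\Pi[p-K,\infty).
\end{equation}
Let $\tau$ be the exit time from $[p-K,p+\eps]$. By (W3), both $H$ and $H(\cdot+t)$, $t>0$, satisfy the identity $H(p)=\E_p[e^{-q\tau}H(X_\tau)]$. Subtract the two identities, divide by $t$ and let $t\downarrow0$. As $H$ is non-decreasing, Fatou's lemma gives
\begin{equation}\label{super}
f(p)\ge\E_p[e^{-q\tau}f(X_\tau);X_\tau>0].
\end{equation}
By (W3) again,
$$
u:=\E_p[e^{-q\tau};X_\tau=p+\eps]=\frac{W(K)}{W(K+\eps)},\qquad
T:=\E_p\int_0^\tau e^{-qt}dt\le\eps W(K+\eps).
$$
We have $\E_pe^{-q\tau}=1-qT$. The compensation formula shows that $\E_p[e^{-q\tau};X_\tau\le0]\le\Pi[p-K,\infty)\,T$. Therefore
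$$
\E_p[e^{-q\tau};0<X_\tau\le p-K]\ge1-u-\rho T .
$$
For small $\eps$, (\ref{super}) now yields $f(p)\ge uf(p)+(1-u-\rho T)\uf(p-K)$. Since $\limsup_{\eps\downarrow0}T/(1-u)\le C$, we obtain (\ref{turn}).

Next put $y_j=x_0+j$, and suppose that none of the intervals $[y_j,y_j+\ell_1]$, $j\ge1$, lies in $E$. We claim that
\begin{equation}\label{step}
\uf(y_j)\ge\big(1-C(q+\oP(y_{j-1}-K))\big)\,\uf(y_{j-1}),\qquad j\ge1.
\end{equation}
We may assume that $\uf(y_j)<\uf(y_{j-1})$. Then there is $e\in E\cap(y_{j-1},y_j]$ with $f(e)=\uf(y_j)$. Choose $z\in[y_j,y_j+\ell_1]\setminus E$, and let $p$ be the last point of $E$ in $[e,z]$. On $(p,z]$ the function $\uf$ is constant and $f>\uf$, so $p$ is a turning point. Moreover $f(p)\le\uf(y_j)$ and $y_{j-1}-K<p-K<y_{j-1}$. Thus (\ref{step}) follows from (\ref{turn}).

Multiply (\ref{step}) over $1\le j\le\lceil x_1-x_0\rceil$, using $1-t\ge e^{-2t}$ for $0\le t\le\frac12$. The result contradicts (\ref{drop}). Hence some $[y_j,y_j+\ell_1]$ lies in $E$. There $f$ is non-increasing, and since $f\to\infty$ the interval extends to a descent.
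\end{proof}

The main result of this section is that the variational inequality of \cite{APP07} holds at the end of a long descent.

\begin{thm}\label{crit}
Assume (T) and $0<q\le1$. There is $c_0>0$, not depending on $m$ or $q$, with the following property. Let $H\in\mathcal H$ have a descent $[y,b]$ with $b-y\ge\ell_1$, and suppose that either
\begin{itemize}
\item[(i)] (T1) holds and $\eta V(y)\ge1$; or
\item[(ii)] (T2) holds, $H=W$, and each $x\in(b,b+\ell]$ satisfies at least one of the inequalities $h(x)V(y)\ge1$ and $\pi(x)\le c_0\,q\,h(x)$.
\end{itemize}
Let $g$ equal $H$ on $(-\infty,b]$ and be affine with slope $f(b)$ on $[b,\infty)$. Then $(q-\Gamma)g\ge0$ on $(0,\infty)$ as a distribution, and $f\ge f(b)$ on $(0,\infty)$.
\end{thm}

\begin{proof}
Let $R=(q-\Gamma)g$. There are no upward jumps, so $R=0$ on $(0,b)$.

\emph{Step 1: a formula for $R$.} Put $y_0=b-\ell_1$ and $f_0=f(y_0)$. Let $\nu=-df$ on $[y_0,b]$, which is a finite positive measure without atoms. Let $w$ be the restriction to $(-\infty,y_0]$ of $dH-f_0\mathbf 1_{\{z>0\}}dz$. Since $y_0\in E$, the measure $w$ is finite and positive, and
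\begin{equation}\label{mass}
w([0,y_0])=f_0V(y_0)\ge f_0V(y).
\end{equation}
We have $g''=w'+f_0\delta_0-\nu$. Therefore
\begin{equation}\label{R}
R=\big(qg-mg'+\oP*w-f_0\ooP\,\big)+\tfrac12\sigma^2\nu+\ooP*\nu\qquad\text{on }(y_0+\ell,\infty).
\end{equation}
Denote the continuous function in brackets by $R_c$. By (\ref{R}), $R$ is a measure without an atom at $b$, and on $(b,\infty)$ it is a function.

Just to the left of $b$ we have $R=0$, so $R_c+\ooP*\nu\le0$ almost everywhere there. Use Fatou's lemma on the left of $b$ and monotone convergence on the right. This gives
\begin{equation}\label{Rb}
R(b+)=R_c(b)+\int\ooP(b-z)\,\nu(dz)\le0 .
\end{equation}
Differentiating (\ref{R}) on $(b,\infty)$, we find
\begin{equation}\label{G}
R'=qf(b)-G,\qquad G=P+\oP*\nu-f_0\oP,\qquad P=\pi*w .
\end{equation}
As $\pi$ is non-increasing on $(\ell,\infty)$, (\ref{mass}) shows that
\begin{equation}\label{P}
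P(x)\ge f_0V(y)\,\pi(x),\qquad x>b .
\end{equation}

\emph{Step 2: $R$ is convex on $(b,\infty)$ in case (i), and on $(b,b+\ell]$ in case (ii).} We show that $G$ is non-increasing. The function $\oP*\nu$ is non-increasing on $(b,\infty)$. In case (i), $e^{\eta x}P(x)$ is non-increasing, so (\ref{P}) gives
$$
dG\le(-\eta P+f_0\pi)\,dx\le0 .
$$

In case (ii), $w$ is carried by $[0,y_0]$ and $h$ is non-increasing, so $P'\le-hP$. Put $\Delta=\nu([y_0,b-\ell])=f_0-f(b-\ell)$. If $x\in(b,b+\ell]$ and $z\in[y_0,b-\ell]$, then $x-z\in(\ell,\ell_1+\ell]$. Hence
\begin{equation}\label{dG}
-dG\ge\big(\pi(\ell_1+\ell)\Delta+hP-f_0\pi\big)\,dx\qquad\text{on }(b,b+\ell].
\end{equation}
We need a lower bound for $\Delta+P$. On the interval $I=(y_0+\ell,b-\ell)$, which has length one, $R$ vanishes. Differentiating (\ref{R}) there gives
$$
0=qf+m\nu-P+f_0\oP+(\Sigma*\nu)' .
$$
Integrate this against a smooth probability density $\chi$ supported in $I$, taken to be a translate of a fixed one. Discarding the positive terms $m\nu$ and $f_0\oP$, we get
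$$
q(f_0-\Delta)\le\sup_IP+\|\chi'\|_\infty\,\Sigma([0,\ell_1])\,\Delta .
$$
Also $\sup_IP\le e^{h_0\ell_1}P(x)$ for $x\in(b,b+\ell]$. So $qf_0\le C_1(\Delta+P(x))$ for these $x$, where $C_1$ does not depend on $m$ or $q$. Put $c_0=C_1^{-1}\min\{1,\pi(\ell_1+\ell)/h_0\}$. Together with (\ref{P}) this yields
$$
\pi(\ell_1+\ell)\Delta+h(x)P(x)\ge f_0\max\{c_0\,q\,h(x),\ h(x)V(y)\pi(x)\}\ge f_0\pi(x).
$$
By (\ref{dG}), $G$ is non-increasing on $(b,b+\ell]$.

\emph{Step 3: $R(b+)=0$, and $R'>0$ on $(b,b+\ell]$.} By (\ref{Rb}) and convexity, $R(b+)$ is finite, and $R'$ is integrable and bounded above near $b$. The function $H-g$ is supported in $[b,\infty)$, and $(\Gamma-q)(H-g)=R\mathbf 1_{(b,\infty)}$. Convolving with $W$ and differentiating gives
\begin{equation}\label{fwd}
f(b+t)-f(b)=R(b+)W(t)+\int_0^tW(t-u)R'(b+u)\,du,\qquad t>0 .
\end{equation}
If $W(0)>0$, then $R(b+)=0$ because $f$ is continuous at $b$. Suppose that $W(0)=0$ and $R(b+)<0$. For small $t$ the derivative of the right side of (\ref{fwd}) is at most $R(b+)W'(t)+C_2W(t)$, for some constant $C_2$. This is negative, since $W'(t)/W(t)\to\infty$ as $t\downarrow0$. Then $f$ keeps decreasing beyond $b$, contrary to the definition of a descent. Thus $R(b+)=0$ in both cases.

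If $R'\le0$ on some interval $(b,b+\eps)$, then by (\ref{fwd}) $f$ is non-increasing there, and we have the same contradiction. As $R'$ is non-decreasing on $(b,b+\ell]$, it is positive on that interval.

\emph{Step 4: $R'\ge0$ on $(b+\ell,\infty)$.} In case (i) this follows from convexity. In case (ii), repeat the derivation of (\ref{G}) with $b$ in place of $y_0$. On $(b+\ell,\infty)$ it gives
$$
G=\pi*\tilde w-f(b)\oP,
$$
where $\tilde w=dW-f(b)\,dz$ on $[0,b]$ is a positive measure. Log-convexity gives $(\pi*\tilde w)'\le-h\,(\pi*\tilde w)$ and $\pi\le h\oP$. Hence $G'\le-hG$, and so $R''+hR'\ge0$. By (\ref{G}), $R'$ is continuous on $(b,\infty)$, and it is positive at $b+\ell$. Therefore it stays positive.

We have shown that $R\ge0$ on $(0,\infty)$. By (\ref{fwd}), $f\ge f(b)$ on $(b,\infty)$. The same inequality holds on $(0,b]$ because $b\in E$.
\end{proof}

\section{De Finetti's control problem}\label{deF}

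For $S\ge0$ define
$$
\kappa(S)=\Big(\frac{1-u}{1+u}\Big)^{u},\qquad\text{where }u=\frac S{\sqrt{S^2+2}} .
$$
This function is continuous and decreases strictly from $1$ to $0$. When $s^2<\infty$, define the \emph{critical value} $S_c$ of $Z$ by
$$
\kappa(S_c)=\beta=\frac{s^2}2\inf_{x>0}W_Z'(x).
$$
Theorem \ref{var} shows that
\begin{equation}\label{universal}
0\le S_c\le\kappa^{-1}(1/2)=0.942\ldots
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Suppose that $s^2<\infty$ and that (T) holds. For all $\delta>0$ and $M<\infty$ there is $q_0>0$ such that the following holds whenever $0<q<q_0$ and $0<m\le M$, with $S=m/(s\sqrt q)$.
\begin{itemize}
\item[(i)] If $S\ge S_c+\delta$, the barrier strategy at $a^*$ is optimal for (\ref{problem}).
\item[(ii)] If $\delta\le S\le S_c-\delta$, no barrier strategy is optimal for (\ref{problem}).
\end{itemize}
\end{thm}

For a fixed risk process the variance is not needed.

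\begin{thm}\label{fixed}
Let $X$ be a spectrally negative L\'evy process with positive mean whose L\'evy measure satisfies (T). Then the barrier strategy at $a^*$ is optimal for all sufficiently small $q>0$.
\end{thm}

Now consider the Cram\'er--Lundberg model. Here $\sigma=0$ and $\Pi=\lambda F$, where the claim law $F$ has tail $\overline F$ and moments $\mu_1,\mu_2$. For $0<a<b$, the \emph{two-band strategy} $(a,b)$ follows the barrier strategy at $b$ until the reserve is below $a$, and the barrier strategy at $0$ from then on. For log-concave claim densities the next theorem supplies the optimal strategy below the threshold.

\begin{thm}\label{two}
In the Cram\'er--Lundberg model, suppose that $F$ has a log-concave density and is not exponential. Let $q_n\to0$ and $m_n/(s\sqrt{q_n})\to S\in(0,S_c)$. Then for all large $n$ a two-band strategy $(a_n,b_n)$ is optimal. Moreover, with $u=S/\sqrt{S^2+2}$,
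$$
\sqrt{q_n}\,b_n\to\hat a:=\frac{s}{\sqrt{S^2+2}}\log\frac{1+u}{1-u},
$$
and $a_n$ converges to the unique solution $a_\infty$ of
\begin{equation}\label{ainf}
\int_0^{a_\infty}D(x)\,dx=\mu_1^2-\frac{\mu_2}{2\kappa(S)},\qquad
D(x):=\mu_1\overline F(x)-\int_x^\infty\overline F(z)\,dz .
\end{equation}
\end{thm}

Some regularity of the large jumps is necessary in Theorems \ref{main}(i) and \ref{fixed}. The following fact, which applies for example to geometric claims, is proved in the Appendix.

\begin{prop}\label{atoms}
Suppose that $X$ has bounded variation and positive mean, and that $\Pi$ has arbitrarily large atoms. Then there are arbitrarily small $q>0$ for which no barrier strategy is optimal.
\end{prop}

We make several remarks before turning to the proofs.

\begin{enumerate}
\item Condition (T) puts no restriction on $\sigma$, or on $\Pi$ in a bounded set. Condition (T1) holds for all bounded claims and for the gamma, inverse Gaussian and phase-type laws. It also holds for every eventually log-concave density, such as the Weibull density with shape at least one. Condition (T2) holds for the lognormal, Pareto and Burr laws, and for the remaining Weibull laws.

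\item Take a Cram\'er--Lundberg model with claim intensity $\lambda$, safety loading $\vartheta$ and discount rate $q$. Running time at speed $1/\lambda$ turns it into a model with intensity $1$, mean $\vartheta\mu_1$ and discount rate $q/\lambda$. So Theorem \ref{main} describes the limit $\lambda/q\to\infty$, uniformly for bounded $\vartheta$, with
$$
S=\vartheta\mu_1\sqrt{\lambda/(q\mu_2)} .
$$
By (\ref{universal}), when $\lambda/q$ is large the barrier is optimal for every such loading with $\vartheta\ge\sqrt{q\mu_2/(\lambda\mu_1^2)}$.

\item The constant $\beta$ is often explicit. If $\oP$ is log-convex, then $W_Z$ is concave by \cite[Theorem 2.1]{KRS}. Thus $\beta=1$ and $S_c=0$, in agreement with Theorem \ref{LRthm}.

In the Cram\'er--Lundberg model, $\lambda\mu_1W_Z'$ is the renewal density of the law with density $\overline F/\mu_1$. Suppose that the function $D$ in (\ref{ainf}) is non-negative, as it is when $F$ has an increasing failure rate. That law then has hazard rate at least $1/\mu_1$. Its renewal density is therefore at least $1/\mu_1$, which is its value at $0$. Hence
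\begin{equation}\label{nbue}
\beta=\frac{\mu_2}{2\mu_1^2}.
\end{equation}
For gamma claims of shape $k\ge1$ this gives $\beta=(k+1)/(2k)$. For claims of constant size it gives $\beta=1/2$, so the upper bound in (\ref{universal}) is attained.

\item The example of \cite{AM} has claim density $xe^{-x}$, $\lambda=10$, premium rate $21.4$ and $q=0.1$. Here $\beta=3/4$ and $S_c\approx0.56$, while $S\approx0.57$. So the classical counterexample lies almost on the critical curve, too close for a limit theorem to decide it.

\item The threshold comes from a competition between two scales. At distances of order $q^{-1/2}$, $W'$ resembles its Brownian counterpart, whose minimum is $2\kappa(S)/s^2$. At distances of order one it resembles $W_Z'$, whose infimum is $2\beta/s^2$. An insurer with little capital wants its barrier at the lower of these two minima, whereas one with much capital always prefers the distant one. A single barrier serves both only when the distant minimum is the lower.

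\item We do not obtain an explicit value of $q_0$, and we do not treat the borderline regimes $S\to S_c$ and $S\to0$. Below the threshold we identify the optimal strategy only in the setting of Theorem \ref{two}.
\end{enumerate}

\section{Proofs of Theorems \ref{main} and \ref{fixed}}\label{proofmain}

We begin with the verification argument of \cite{APP07,Loe}, in a form that requires no smoothness.

\begin{lemma}\label{verify}
Let $g\ge0$ vanish on $(-\infty,0)$ and be continuous on $[0,\infty)$. Suppose that $g(x)-x$ is non-decreasing on $[0,\infty)$, and that $(q-\Gamma)g\ge0$ on $(0,\infty)$ as a distribution. Then $g\ge v^*$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth probability density supported in $(1,2)$, and put $g_\eps(x)=\int g(x+\eps z)\chi(z)dz$. This function is smooth and non-negative on $\R$. On $[0,\infty)$ it satisfies $g_\eps'\ge1$ and $(\Gamma-q)g_\eps\le0$. Let $\xi$ be any strategy. By It\^o's formula, the process
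$$
e^{-qt}g_\eps(U^\xi_{t+})+\int_{[0,t]}e^{-qu}dL^\xi_u ,
$$
stopped at $\tau^\xi$, is a non-negative local supermartingale whose initial value is at most $g_\eps(x)$. Hence $v^*(x)\le g_\eps(x)$. Now let $\eps\downarrow0$.
\end{proof}

We also record the form of the function $B$ of Lemma \ref{limits}(b) when $\hat q=1$ and $\hat m=sS>0$:
$$
B(x)=\frac{e^{\varphi x}-e^{-\varrho x}}{s\sqrt{S^2+2}},\qquad
\varphi=\frac{\sqrt{S^2+2}-S}{s},\qquad\varrho=\frac{\sqrt{S^2+2}+S}{s}.
$$
Its derivative decreases strictly on $[0,\hat a]$ and increases afterwards, where $\hat a=2\log(\varrho/\varphi)/(\varrho+\varphi)$ is the number in Theorem \ref{two}. A direct computation gives
\begin{equation}\label{Bmin}
B'(0)=2/s^2,\qquad B'(\hat a)=2\kappa(S)/s^2 .
\end{equation}
As $B$ is strictly concave on $[0,\hat a]$,
\begin{equation}\label{BV}
B(x)/B'(x)-x>0,\qquad0<x\le\hat a .
\end{equation}
In this scaling we also have $\Phi(q_n)/\sqrt{q_n}\to\varphi$, because the rescaled Laplace exponents converge.

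\begin{proof}[Proof of Theorem \ref{main}(i)]
It suffices to consider sequences with $q_n\to0$, $m_n\to m\in[0,M]$ and $S_n\to S\in(S_c,\infty]$, and to prove optimality along a subsequence. We use the notation of Section \ref{scale} with $H=W_n$. By Lemma \ref{limits}(a), the constant $C$ of Theorem \ref{exist} stays bounded. We shall find points $x_0<x_1$, depending on $n$, such that (\ref{drop}) holds and
\begin{equation}\label{goal}
x_0\in E,\qquad x_0\to\infty,\qquad\liminf\sqrt{q_n}\,V(x_0)>0 .
\end{equation}

\emph{Case 1: $S<\infty$.} Then $m=0$ and $\kappa(S)<\beta$. Put $r=q_n^{-1/2}$ and $x_1=\hat ar$, and fix $J$ with
$$
2\kappa(S)/s^2<J<2\beta/s^2 .
$$
By Lemma \ref{limits}(b) and (\ref{Bmin}), $f(x_1)\to2\kappa(S)/s^2$. So $x_0:=\inf\{z>0:f(z)\le J\}$ is at most $x_1$ for large $n$.

Let $z_n>0$ satisfy $f(z_n)\le J$. By Lemma \ref{limits}(a), $z_n\to\infty$. If $z_n/r\to0$ along a subsequence, then Lemma \ref{limits}(b), with scale $z_n$ and $\hat m=\hat q=0$, gives $f(z_n)\to2/s^2>J$. This is impossible. We may therefore assume that $x_0/r\to\hat x\in(0,\hat a]$. By continuity, $x_0\in E$ and $f(x_0)=J$. Furthermore $V(x_0)/r\to B(\hat x)/B'(\hat x)-\hat x$, so (\ref{goal}) follows from (\ref{BV}). Finally, $\uf(x_1)/\uf(x_0)$ stays bounded away from $1$, while the exponent in (\ref{drop}) tends to $0$. Hence (\ref{drop}) holds for large $n$.

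\emph{Case 2: $S=\infty$.} Put $J=4q_n/m_n^2$, which tends to $0$. Let $x_1=\eps m_n/q_n$, where $\eps\le1/16$ is chosen below. By Lemma \ref{limits}(c), $f(x_1)\le J/2$ for large $n$. Define $x_0\le x_1$ as in Case 1.

Let $z_n>0$ satisfy $f(z_n)\le J$. Again $z_n\to\infty$, and we claim that $m_nz_n\to\infty$. This is clear if $m>0$. If $m=0$ and $m_nz_n\to\hat m<\infty$ along a subsequence, then $q_nz_n^2\to0$. Lemma \ref{limits}(b) then gives $f(z_n)\to2s^{-2}e^{-2\hat m/s^2}>0$, a contradiction. Thus $m_nx_0\to\infty$, and as before $x_0\in E$ and $f(x_0)=J$.

It follows that $m_nW_n(x_0)\ge\frac12$ for large $n$. If $m>0$, this comes from Lemma \ref{limits}(a) and $W_\infty(\infty)=1/m$. If $m=0$, it comes from Lemma \ref{limits}(b), which gives $m_nW_n(x/m_n)\to1-e^{-2x/s^2}$. Consequently
\begin{equation}\label{Vbig}
V(x_0)=\frac{W_n(x_0)}J-x_0\ge\frac{m_n}{8q_n}-\frac{\eps m_n}{q_n}\ge\frac{m_n}{16q_n},
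\end{equation}
and (\ref{goal}) holds. We have $\uf(x_1)\le\frac12\uf(x_0)$ and $q_nx_1\le\eps M$. So (\ref{drop}) holds for large $n$ once $\eps$ is small enough.

\emph{Conclusion.} In both cases Theorem \ref{exist} provides a descent $[y,b]$ with $y\ge x_0$ and $b-y\ge\ell_1$. Moreover $V(y)\ge V(x_0)\to\infty$. Under (T1), hypothesis (i) of Theorem \ref{crit} therefore holds for large $n$.

Under (T2) we have $\pi(x+t)\ge\pi(x)e^{-h(x)t}$, and so
$$
\frac{2\pi(x)}{h(x)^3}\le\int_0^\infty t^2\pi(x+t)\,dt\to0,\qquad x\to\infty .
$$
Hence, uniformly over those $x\ge b$ for which $h(x)V(y)<1$,
$$
\frac{\pi(x)}{h(x)}=o\big(h(x)^2\big)=o\big(V(y)^{-2}\big)=o(q_n).
$$
So hypothesis (ii) of Theorem \ref{crit} holds for large $n$.

By (\ref{va}), the function $g/f(b)$ of Theorem \ref{crit} is $v_b$. That theorem shows that $v_b$ satisfies the assumptions of Lemma \ref{verify}, so the barrier at $b$ is optimal. It also shows that $b$ minimizes $W_n'$. Thus $b\le a^*$, and (\ref{va}) gives $v_{a^*}\ge v_b=v^*$.
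\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Take $m_n=m>0$ and follow Case 2 above, which makes no use of the variance when $m>0$. Under (T2) the finiteness of the mean gives
$$
\pi(x)/h(x)^2\le\int_0^\infty t\,\pi(x+t)\,dt\to0 .
$$
If $x\ge b$ and $h(x)V(y)<1$, then $\pi(x)/h(x)=o(1/V(y))$, which is $o(q_n)$ by (\ref{Vbig}). The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $q_n\to0$ and $S_n\to S\in(0,S_c)$, and that the barrier at $a_n$ is optimal. Put $r=q_n^{-1/2}$. Compare the barriers at $a_n$ and $\hat ar$ for large initial capital. By (\ref{va}), Lemma \ref{limits}(b) and (\ref{BV}),
$$
\liminf\frac{W_n(a_n)}{rW_n'(a_n)}\ge\frac{B(\hat a)}{B'(\hat a)}-\hat a>0 .
$$
The ratio $W_n/W_n'$ is non-decreasing, and its value at $\eps r$ is asymptotic to $rB(\eps)/B'(\eps)$. Taking $\eps$ small, we see that $\liminf a_n/r>0$.

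Along a subsequence on which $a_n/r$ has a finite limit, Lemma \ref{limits}(b) gives $\lim W_n'(a_n)\ge B'(\hat a)$. If instead $a_n/r\to\infty$, then $W_n'(a_n)\ge\Phi(q_n)W_n(a_n)\to\infty$. Hence
$$
\liminf W_n'(a_n)\ge2\kappa(S)/s^2>2\beta/s^2 .
$$
Since $W_Z'$ is right-continuous, it has a continuity point $x>0$ at which $W_Z'(x)<2\kappa(S)/s^2$. By Lemma \ref{limits}(a), for large $n$ we have $x<a_n$ and $W_n'(x)<W_n'(a_n)$. Then $v_x(x)>v_{a_n}(x)$, which contradicts optimality.
\end{proof}

\section{Proof of Theorem \ref{two}}\label{prooftwo}

We use the family of candidate functions from Schmidli's algorithm \cite{Sch}, and mostly omit the index $n$. Put $r=q^{-1/2}$, $c=\lambda\mu_1+m$ and $\bar v=c/(\lambda+q)$, so that $\bar v\to\mu_1$. The barrier strategy at $0$ has value $g_0(x)=(\bar v+x)\mathbf 1_{\{x\ge0\}}$. A computation gives
$$
(\Gamma-q)g_0=c\bar v\,\delta_0-R_0\mathbf 1_{(0,\infty)},\qquad
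R_0(x)=qx+\lambda\Big(\int_0^x\overline F-\bar vF(x)\Big).
$$
Note that $R_0\to\lambda D$ locally uniformly. For $a>0$ define
\begin{equation}\label{Ha}
H_a=c\bar v\,W-W*(R_0\mathbf 1_{(0,a)})=g_0+W*(R_0\mathbf 1_{(a,\infty)}),\qquad f_a=H_a' .
\end{equation}
Thus $H_a=g_0$ on $[0,a]$, and $(\Gamma-q)H_a=0$ on $(a,\infty)$.

Let $\omega\le\infty$ be the right endpoint of the support of $F$. The hazard rate of $F$ is non-decreasing and not constant. Hence its weighted average $F(x)/\int_0^x\overline F$ is non-decreasing in $x$, and is strictly less than $1/\mu_1$ for $x<\omega$. In particular $D>0$ on $(0,\omega)$. By (\ref{nbue}), the function
$$
k(a)=\lambda\mu_1^2-\lambda\int_0^aD
$$
decreases strictly on $[0,\omega)$ from $s^2/(2\beta)$ to $s^2/2$. Since $\beta<\kappa(S)<1$, equation (\ref{ainf}) has a unique solution $a_\infty\in(0,\omega)$. It satisfies $k(a_\infty)B'(\hat a)=1$. Fix $A\in(a_\infty,\omega)$. By the property of the weighted average just noted,
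\begin{equation}\label{R0}
R_0\ge0\text{ on }[0,A]\quad\text{for large }n .
\end{equation}

\begin{lemma}\label{fa}
Let $a_n\in(0,A]$ converge to $a>0$, and let $x_n>a_n$.
\begin{itemize}
\item[(a)] If $x_n$ is bounded, then $\liminf f_{a_n}(x_n)>1$.
\item[(b)] If $x_n\to\infty$ and $x_n/r\to x\in[0,\infty)$, then $f_{a_n}(x_n)\to k(a)B'(x)$.
\item[(c)] There is $N>\hat a$ such that, for all large $n$ and all $a'\in(0,A]$, we have $f_{a'}\ge2$ on $[Nr,\infty)$ and $f_{a'}(x)\to\infty$ as $x\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x>a$, the two forms of (\ref{Ha}) give
$$
f_a(x)=1+\frac{R_0(x)}c+\int_a^xW'(x-z)R_0(z)\,dz=c\bar v\,W'(x)-\int_0^aW'(x-z)R_0(z)\,dz .
$$
On bounded sets $W'$ is bounded away from $0$ and $\infty$, uniformly in $n$, by Lemma \ref{limits}(a) and the bound $W'/W\le(\lambda+q)/c$. Also $R_0\to\lambda D\ge0$, where $D$ is continuous and $D(a)>0$. So (a) follows from the first expression.

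Part (b) follows from the second expression, because $W'(x_n-z)\to B'(x)$ uniformly in $z\in[0,A]$. This is Lemma \ref{limits}(b), used at scale $r$ if $x>0$ and at scale $x_n$ if $x=0$.

For $x\ge Nr$ and large $n$, the second expression, (\ref{R0}) and (W1) give
$$
f_{a'}(x)\ge W(x)\Big(c\bar v\,\Phi(q)-\frac{W'(Nr/2)}{W(Nr/2)}\int_0^AR_0\Big).
$$
Multiply the bracket by $r$, and let first $n$ and then $N$ tend to infinity. The limit is $\varphi k(A)>0$. Since $W(Nr)/r\to B(N)$, and $B(N)\to\infty$ as $N\to\infty$, part (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $I_n(a)$ be the minimum of $f_a$ over $[\hat ar/2,Nr]$. It is continuous in $a$. By Lemma \ref{fa}(b), it converges to $k(a)B'(\hat a)$ uniformly on $[a_\infty/2,A]$. So there are $a_n\to a_\infty$ with $I_n(a_n)=1$. By Lemma \ref{fa}(a) and (b),
$$
\liminf_n\ \inf\{f_{a_n}(x):a_n<x\le\hat ar/2\}>1 .
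$$
Together with Lemma \ref{fa}(c), this shows that $H=H_{a_n}(a_n+\cdot)$ belongs to $\mathcal H$, and that $f=H'$ has infimum $1$ on $(0,\infty)$.

A log-concave density satisfies (T1). Take $x_0=\hat ar/2-a_n$, and let $x_1\le Nr$ be a point where $f=1$. Then (\ref{drop}) holds for large $n$, so $H$ has a descent $[y,b]$ with $y\ge x_0$ and $b-y\ge\ell_1$. We have $f(y)\le f(x_0)$, and $B'$ decreases strictly on $[0,\hat a]$. Keeping only the range $[\hat ar/8,\hat ar/4]$ in (\ref{Vint}) and using Lemma \ref{fa}(b), we see that $V(y)\to\infty$. Thus Theorem \ref{crit}(i) applies, and it shows in particular that $f(b)=\inf f=1$. Put $b_n=a_n+b$. Lemma \ref{fa} then gives $b_n/r\to\hat a$.

Let $g$ equal $H_{a_n}$ up to $b_n$ and have slope one afterwards. Then $g'\ge1$ on $(0,\infty)$. On $(0,b_n)$ we have $(q-\Gamma)g=R_0\mathbf 1_{(0,a_n)}$, which is non-negative by (\ref{R0}). On $(a_n,\infty)$ we have $(q-\Gamma)g\ge0$ by Theorem \ref{crit}. Lemma \ref{verify} yields $g\ge v^*$.

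It remains to see that $g$ is the value of the two-band strategy $(a_n,b_n)$. Below $a_n$ this holds because $g=g_0$. On $[a_n,b_n]$ the function $g$ is continuously differentiable, satisfies $\Gamma g=qg$, and has $g'(b_n)=1$. Apply Dynkin's formula to the reserve $U$ reflected at $b_n$, up to the first time $\tau$ that it is below $a_n$. For $x\in[a_n,b_n]$ this gives
$$
g(x)=\E_x\Big[\int_0^\tau e^{-qt}dL_t+e^{-q\tau}g_0(U_\tau)\Big],
$$
which is the value of the strategy. Above $b_n$ both functions have slope one.
\end{proof}

\section*{Appendix: Proofs of Lemma \ref{limits} and Proposition \ref{atoms}}

\begin{proof}[Proof of Lemma \ref{limits}]
We use one observation repeatedly. Let $u_n$ be increasing log-concave functions on $(0,\infty)$ whose Laplace transforms converge, on a half-line, to that of a positive continuous function $u$. By the continuity theorem and monotonicity, $u_n\to u$ locally uniformly. By the concavity of $\log u_n$, all limit points of $u_n'(x_n)$ lie in $[u'(x+),u'(x-)]$ whenever $x_n\to x>0$.

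Write $\psi_n(\theta)=\psi_Z(\theta)+m_n\theta$. Applied to $W_n$, the observation gives the first two assertions of (a). For (b), apply it to $W_n(r_n\cdot)/r_n$, noting that
$$
r_n^2\big(\psi_n(\theta/r_n)-q_n\big)\to\tfrac12s^2\theta^2+\hat m\theta-\hat q .
$$
For (c), apply it to $m_nW_n(\cdot\,m_n/q_n)$. The Laplace transform of this function is
$$
\big(\theta-1+\psi_Z(\theta q_n/m_n)/q_n\big)^{-1}.
$$
The term involving $\psi_Z$ tends to $0$. If $m>0$ this is because $\psi_Z'(0+)=0$, and otherwise because $\psi_Z(\theta)\le s^2\theta^2/2$.

It remains to prove the last two assertions of (a) when $x_n\to0$. There are three cases.

If $Z$ has bounded variation, log-concavity gives $W_n'(x_n)\ge W_n(0)W_n'(\eps)/W_n(\eps)$ for each $\eps>0$ and large $n$. The lower limit is therefore at least $W_\infty(0)W_\infty'(\eps)/W_\infty(\eps)>0$. Letting $\eps\downarrow0$ shows that it is at least $\inf W_\infty'$.

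If $\sigma>0$, then $x_n^2(\psi_n(\theta/x_n)-q_n)\to\sigma^2\theta^2/2$. The observation, applied to $W_n(x_n\cdot)/x_n$, gives $W_n'(x_n)\to2/\sigma^2$. This limit is at least $2\beta/s^2$ when $s^2<\infty$.

Suppose finally that $\sigma=0$ and that $Z$ has unbounded variation. Then $W_n(x_n)\to0$. Fix $\eps>0$ and remove from $X$ its jumps of size larger than $\eps$. The new process has bounded mean $\tilde m_n$ and variance $s_\eps^2=\int_{(0,\eps]}y^2\Pi(dy)$. Let $\tilde W_n$ be its $0$-scale function. On $[0,\eps]$, the function $W_n$ coincides with the $(q_n+\oP(\eps))$-scale function of the new process, since the two corresponding operators differ by convolution with a measure on $(\eps,\infty)$. By (W2), $W_n\ge\tilde W_n$ and $W_n'\ge\tilde W_n'$ on $(0,\eps)$. Theorem \ref{var} now gives
$$
\liminf W_n'(x_n)\ge\liminf s_\eps^{-2}\big(1-\tilde m_n\tilde W_n(x_n)\big)^2=s_\eps^{-2}.
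$$
Letting $\eps\downarrow0$, we conclude that $W_n'(x_n)\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{atoms}]
Fix $q_1>0$. For an atom $z$ of $\Pi$, let $I_-(q)$ and $I_+(q)$ be the infima of $W^{(q)\prime}$ over $(0,z)$ and $[z,\infty)$. By (W1) and (W2), both are continuous in $q>0$, and the second is attained. Choose $z$ so large that $I_-(q_1)<I_+(q_1)$. As $q\to0$, Lemma \ref{limits} shows that $I_+(q)\to0$, while $I_-(q)$ stays away from $0$. Let $q_2\in(0,q_1)$ be the largest point at which the two infima have a common value $I$. Choose $b\ge z$ with $W^{(q_2)\prime}(b)=I$.

By (W1), $W^{(q_2)\prime}$ jumps down at $z$. So there is $\eps\in(0,z)$ such that $W^{(q_2)\prime}\ge I+\eps$ on $(z-\eps,z)$. Let $q$ be slightly larger than $q_2$. No $a>z-\eps$ minimizes $W^{(q)\prime}$, so by (\ref{va}) the barrier at such an $a$ is not optimal for small initial capital. If $a\le z-\eps$, then for large $x$
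$$
v_a(x)-x\le\frac{W^{(q)}(a)}{I_-(q)}-a\le\frac{W^{(q)}(z-\eps)}{I_-(q)}-(z-\eps).
$$
As $q\downarrow q_2$, the right side tends to a number strictly smaller than $W^{(q_2)}(b)/I-b$, which is the limit of $v_b(x)-x$. So for $q$ close to $q_2$ these barriers are not optimal either.
\end{proof}

\end{document}
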